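\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{provthm}{Provisional Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\la}{\lambda}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Wloc}{W^{ss}_{{\rm loc},x}}

\title{Absolute continuity of stable foliations on Banach spaces\\
by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Blumenthal and Young that strong stable
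holonomies of Banach space mappings are absolutely continuous, together with
their formula for the Jacobian. Both follow from one application of Fubini's
theorem to the pairs of points, one on each transversal, whose orbits stay close
for $n$ steps. No cover or partition is constructed, and no graph transform is
applied to the transversals, which need only be $C^1$. The bound on the Jacobian
is explicit.
\end{abstract}

\section{Introduction and Setting}

Points on a common stable manifold have the same asymptotic future. To turn this
into a statement about sets of positive volume, one must know that sliding along
stable manifolds, from one transversal to another, preserves null sets. This
property is called absolute continuity. It underlies Hopf's argument for
ergodicity and the physical interpretation of SRB measures. It goes back to
Anosov \cite{An} for uniformly hyperbolic systems and to Pesin \cite{Pe} for
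nonuniformly hyperbolic ones; see also \cite{KS,PS,Yo}.

In infinite dimensions, absolute continuity was proved by Lian, Young and Zeng
\cite{LYZ} for Banach space systems with a center manifold, by Lian, Liu and Lu
\cite{LLL} for mappings of Hilbert spaces, and by Blumenthal and Young \cite{BY}
for nonuniformly hyperbolic mappings of Banach spaces. The last of these results
is our subject. We know of no other proof of it, and it is the one used in the
recent work of Ma, Luo and Zhao \cite{MLZ} on the Bernoulli property.

The classical idea is to iterate the two transversals until their distance apart
is much smaller than the scale on which they look flat. At an intermediate
scale, holonomy almost preserves the volumes of balls. One must then pass from
balls to arbitrary sets. In \cite{BY}, which follows the outline in \cite{Yo}, a
cover of bounded multiplicity gives absolute continuity. A second argument cuts
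this cover into disjoint pieces and estimates their boundaries to find the
Jacobian. Another route, familiar from the uniformly hyperbolic case \cite{Ma},
approximates the holonomy by smooth maps. It calls for auxiliary projections that
fit together along the whole of an iterated transversal.

We keep the classical separation of scales, and replace the passage from balls to
sets by double counting. Call $y\in\Sigma^1$ and $z\in\Sigma^2$ \emph{neighbors}
if their orbits stay close up to time $n$. Let each point of a set
$A\subset\Sigma^1$ spread its mass evenly over its neighbors. Being neighbors is
a symmetric relation, so the density arriving at $z$ is controlled by the ratio
of two volumes: that of the neighbors of $z$ and that of the neighbors of $y$.
This ratio can be estimated along a single orbit. Both sets are, to first order,
balls of the same radius in the same normed space, so their shape does not
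matter. No constant is lost, and the exact Jacobian comes out at once.

The ingredients have well known ancestors. The counting is an elementary case of
the mass transport principle (see \cite{BLPS}), the volume estimate is an
asymptotically sharp relative of the volume lemma of Bowen and Ruelle \cite{BR},
and it is proved with the standard method of invariant cones. What we believe to
be new is their combination into a proof of absolute continuity.

\bigskip
We work under the hypotheses of \cite{BY}. Thus $(\Bc,|\cdot|)$ is a Banach
space, $f:\Bc\to\Bc$ preserves a Borel probability measure $\mu$, and:
\begin{itemize}
\item[(H1)] $f$ is $C^2$ in the sense of Fr\'echet, and $f$ and all of its
derivatives $df_x$ are injective.
\item[(H2)] $\mu$ is carried by a compact set $\As$ with $f(\As)=\As$.
\item[(H3)] $l_\alpha(x):=\lim_n\frac1n\log|df^n_x|_\alpha<0$ almost everywhere,
where $|\cdot|_\alpha$ is the Kuratowski measure of noncompactness of an
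operator.
\end{itemize}
In rough terms, the result is this.

\begin{provthm}
Let $p$ be the holonomy along local strong stable manifolds between two nearby
$C^1$ transversals $\Sigma^1,\Sigma^2$, with induced volumes $\nu_1,\nu_2$. For
Borel sets $A$ in the domain of $p$,
\[
\nu_2(p(A))=\int_A\ \lim_{n\to\infty}
\frac{\det(df^n_y|T_y\Sigma^1)}{\det(df^n_{p(y)}|T_{p(y)}\Sigma^2)}\ d\nu_1(y),
\]
and the integrand is bounded away from $0$ and $\infty$.
\end{provthm}

Section 2 recalls the Lyapunov splitting, the adapted norms and the local strong
stable manifolds. These are needed to state the theorem, and they are the only
results of dynamics that we quote. Section 3 proves a cone estimate and draws two
consequences. The {\bf Main Theorem}, which contains Theorems A and B of
\cite{BY}, is stated precisely and proved in Section 4.

\section{Preliminaries}

\subsection{Volumes and determinants}

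The \emph{induced volume} $m_E$ on a $k$-dimensional subspace $E\subset\Bc$ is
the Haar measure that gives the unit ball of $E$ the volume $\omega_k$ of the
Euclidean unit ball. Every ball of radius $t$ in $E$ then has volume
$\omega_kt^k$. For an injective linear map $L:E\to\Bc$, the determinant is
defined by $m_{LE}(LS)=\det(L|E)\,m_E(S)$. It is multiplicative.

For vectors $v,v'$, write
\[
v\approx_\kappa v'\qquad\text{if}\qquad |v-v'|\le\kappa\min\{|v|,|v'|\}.
\]
We need just one estimate on determinants. If $L,L'$ are injective on $E$, then
\begin{equation}\label{eq:det}
Lv\approx_\kappa L'v\ \text{ for all }v\in E
\quad\Longrightarrow\quad
\big|\log\det(L|E)-\log\det(L'|E)\big|\le k\kappa .
\end{equation}
Indeed, $L'L^{-1}:LE\to L'E$ and its inverse send the unit ball into a ball of
radius $1+\kappa$, so both have determinant at most $(1+\kappa)^k$. In
particular, $L\mapsto\det(L|E)$ is continuous on injective maps.

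A disk $\Sigma$ parametrized by a $C^1$ embedding $\phi$ of a ball in $E$ carries
the induced volume $\nu_\Sigma(\phi S)=\int_S\det(d\phi_u|E)\,dm_E(u)$. By
multiplicativity, the usual change of variables formula holds for these volumes
and determinants.

\subsection{Lyapunov splitting and adapted norms}

We use the Multiplicative Ergodic Theorem of Thieullen \cite{Th}, in the form
given in \cite{BYe}. Fix $\la^*\in\R$, $\gamma>0$ and $k\ge1$, put
$\la^\pm=\la^*\pm\gamma/2$, and assume $\la^-<0$. The sign of $\la^+$ is
arbitrary. Let $\Gamma\subset\As$ be an invariant Borel set of regular points at
which $l_\alpha<\la^*-\gamma$, no Lyapunov exponent lies within $\gamma$ of
$\la^*$, and the exponents above $\la^*$ have total multiplicity $k$. The sets
$\Gamma$ considered in \cite{BY} are of this kind.

For $x\in\Gamma$, the parts of the spectrum above and below $\la^*$ give a
splitting $\Bc=E^+_x\oplus E^-_x$ into closed subspaces, with $\dim E^+_x=k$,
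$df_xE^+_x=E^+_{fx}$ and $df_xE^-_x\subset E^-_{fx}$. Let $\pi_x$ be the
projection onto $E^+_x$ along $E^-_x$. Up to a null set, $\Gamma$ is an
increasing union of Borel sets $K_n$ on which $x\mapsto E^\pm_x$ are continuous
for the Hausdorff distance between unit spheres.

The \emph{adapted norm} at $x$ is defined, for $u\in E^+_x$ and $w\in E^-_x$, by
\[
|u|'_x=\sum_{n\le0}e^{-n\la^+}|df^n_xu|,\qquad
|w|'_x=\sum_{n\ge0}e^{-n\la^-}|df^n_xw|,\qquad
|u+w|'_x=\max\{|u|'_x,|w|'_x\}.
\]
Shifting the index of summation gives
\begin{equation}\label{eq:hyp}
|df_xu|'_{fx}\ge e^{\la^+}|u|'_x,\qquad |df_xw|'_{fx}\le e^{\la^-}|w|'_x .
\end{equation}
There is $\delta_1>0$ with the following property. For any $\delta_2>0$, after
removing an invariant null set, there is a Borel function
$l:\Gamma\to[1,\infty)$ such that $l(f^{\pm1}x)\le e^{\delta_2}l(x)$ and
\begin{gather}
\tfrac12|v|\le|v|'_x\le l(x)|v|,\label{eq:norms}\\
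|(df_y-df_x)v|'_{fx}\le l(x)\,|y-x|'_x\,|v|'_x
\qquad\text{whenever }\ l(x)|y-x|'_x\le\delta_1 .\label{eq:nonlin}
\end{gather}
This is the usual construction of Lyapunov charts \cite{BYe}. Inequality
\eqref{eq:norms} concerns only the hyperbolic linear cocycle $e^{-\la^*}df$.
Since $d^2f$ is bounded near $\As$, it implies \eqref{eq:nonlin} once $l$ is
multiplied by a constant.

Write $\Gamma_{l_0}=\{x\in\Gamma:l(x)\le l_0\}$. On this set
$|\pi_x|,|I-\pi_x|\le2l_0$ by \eqref{eq:norms}. The identity
$\pi_x-\pi_{x'}=\pi_x(I-\pi_{x'})-(I-\pi_x)\pi_{x'}$ then shows that
$x\mapsto\pi_x$ is norm continuous on $\Gamma_{l_0}\cap K_n$.

\subsection{Local strong stable manifolds}

We use only the following part of the stable manifold theorem. See \cite{LL},
and \cite{LY} for the formulation in charts.

\begin{thm}\label{thm:ss}
For all sufficiently small $\delta>0$, each $x\in\Gamma$ has a local strong
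stable manifold
\[
\Wloc=\{x+w+h_x(w):\ w\in E^-_x,\ |w|'_x\le\delta/l(x)\}.
\]
Here $h_x$ takes values in $E^+_x$, vanishes at $0$, and is
$\frac1{10}$-Lipschitz for $|\cdot|'_x$. For $y\in\Wloc$ and $j\ge0$,
\[
|f^jy-f^jx|'_{f^jx}\le(e^{\la^-}+\delta)^j\,|y-x|'_x .
\]
\end{thm}

\section{Preparation: leaves, transversals and cones}

\noindent{\it Constants.} Put
\[
\tau=\exp\tfrac18\big(\min\{\la^+,0\}-\la^-\big)>1,\qquad
\theta=\tau e^{\la^-},\qquad r=\tau\theta,\qquad\rho=\tau^3\theta .
\]
Then $e^{\la^-}<\theta<r<\rho<e^{\la^+}$ and $\tau^4\rho\le1$. At time $n$, the
transversals will be at distance $O(\theta^n)$ from each other, we will control
them at scale $\rho^n$, and we will compare balls of radius $r^n$. As in
\cite{BY}, the parameters $\delta_2$ and $\delta$ are taken sufficiently small.
Beyond Theorem \ref{thm:ss}, what we need is
\begin{equation}\label{eq:small}
e^{\delta_2}\le\tau,\qquad
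28\delta\le\min\{\delta_1,\ \theta-e^{\la^-},\ e^{\la^+}-\rho\}.
\end{equation}

\subsection{The stack and the transversals}\label{sec:stack}

Fix $l_0\ge1$, $n_0\ge1$ and $x_*\in\Gamma_{l_0}\cap K_{n_0}$. Write
\[
P=\pi_{x_*},\qquad B^\pm(t)=\{v\in E^\pm_{x_*}:|v|\le t\},\qquad
s=\delta l_0^{-3},\qquad\eta=4\delta l_0^{-2}.
\]
Let $\bar U$ be any compact subset of $\Gamma_{l_0}\cap K_{n_0}$ lying within
$\epsilon_0$ of $x_*$, where $\epsilon_0>0$ is small enough that
\begin{equation}\label{eq:U}
|x-x_*|\le\frac{s}{8l_0^2},\qquad|\pi_x-P|\le\frac1{10l_0}
\qquad\text{for }x\in\bar U .
\end{equation}
The \emph{leaves} and the \emph{stack} are
\[
W_x=\Wloc\cap\big(x_*+B^+(s)+B^-(s)\big),\qquad\Sc=\bigcup_{x\in\bar U}W_x .
\]
The \emph{transversals} are the compact disks
$\Sigma^i=\{x_*+u+\sigma_i(u):u\in B^+(2s)\}$, $i=1,2$, where
\[
\sigma_i:B^+(2s)\to B^-\Big(\frac{s}{2l_0}\Big)\ \text{ is }C^1,\qquad
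\Lip(\sigma_i)\le\frac1{40l_0}.
\]
Put $\check\Sigma^i=\Sigma^i\cap\Sc$. We write $\nu_i=\nu_{\Sigma^i}$, and regard
it as a finite measure on $\Bc$ carried by $\Sigma^i$. This is the configuration
of \cite[Sect.~4.1]{BY}, except that there $d\sigma_i$ is also required to be
Lipschitz.

A \emph{chord} of $\Sigma^i$ is a difference of two of its points. The first
lemma checks that the transversals are well placed as seen from every point of
$\bar U$.

\begin{lem}\label{lem:position}
Let $x\in\bar U$ and $i\in\{1,2\}$.
\begin{itemize}
\item[(a)] Every chord or tangent vector $v$ of $\Sigma^i$ satisfies
$|v-\pi_xv|'_x\le|\pi_xv|'_x$.
\item[(b)] $W_x$ meets $\Sigma^i$, and $|f^jy-f^jx|\le\eta\theta^j$ for all
$y\in W_x\cap\Sigma^i$ and $j\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $u=Pv$. Then $|v-u|\le|u|/(40l_0)$, and $|\pi_xv-u|\le|u|/(5l_0)$ by
\eqref{eq:U}. By \eqref{eq:norms},
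$|v-\pi_xv|'_x\le(\frac1{40}+\frac15)|u|\le\frac25|u|\le|\pi_xv|'_x$.

(b) For $u\in B^+(s)$ let $y=x_*+u+\sigma_i(u)$, so that $|y-x|\le2s$. The vector
\[
w:=(I-\pi_x)(y-x)=\sigma_i(u)+(I-P)(x_*-x)+(P-\pi_x)(y-x)
\]
has norm at most $(\frac12+\frac14+\frac15)s/l_0$. Hence $|w|'_x\le s$, so
$h=h_x(w)$ is defined and $|h|\le s/5$. Let $y'=x+w+h\in\Wloc$. Then
\[
P(y'-x_*)=P(x-x_*)+h+(P-\pi_x)(w+h)
\]
has norm at most $(\frac14+\frac15+\frac3{25})s\le s$. By Brouwer's theorem, the
map $u\mapsto P(y'-x_*)$ has a fixed point in $B^+(s)$. For this $u$, both $P$
and $I-\pi_x$ annihilate $y-y'$. Thus $y-y'=(\pi_x-P)(y-y')$, which forces
$y=y'\in W_x\cap\Sigma^i$. Finally, every $y\in W_x\cap\Sigma^i$ has
$|y-x|\le2s$, so Theorem \ref{thm:ss} gives
$|f^jy-f^jx|\le4l_0s\,\theta^j=\eta\theta^j$.
\end{proof}

\subsection{Iterated chords and tangent vectors}

Given $x\in\bar U$, abbreviate
\[
x_j=f^jx,\qquad L_j=df_{x_j},\qquad E_j=E^+_{x_j},\qquad\pi_j=\pi_{x_j},\qquad
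|\cdot|_j=|\cdot|'_{x_j}.
\]
Note that $l(x_j)\le l_0\tau^j$ and $\pi_{j+1}L_j=L_j\pi_j$. We follow the points
of $\Sigma^i$ that stay in a shrinking tube about the orbit of $x$:
\[
D^i_n=D^i_n(x)=\{y\in\Sigma^i:\ |f^jy-x_j|\le7\eta\rho^j\ \text{ for }0\le j\le n\}.
\]
The next lemma says that their chords and tangent vectors lie in exponentially
narrowing cones about $E_j$. All later estimates come from it. Put
$\kappa_j=2l_0\tau^{-j}$.

\begin{lem}\label{lem:cone}
Let $y,y'\in D^i_n$. Let either $v_j=f^jy-f^jy'$, or $v_j=df^j_yv_0$ with
$v_0\in T_y\Sigma^i$. Then
\begin{itemize}
\item[(a)] $|v_j|\le2l_0\tau^n\rho^{\,j-n}|v_n|$ for $0\le j\le n$;
\item[(b)] $v_j\approx_{\kappa_j}\pi_jv_j$ for $0\le j\le n$;
\item[(c)] $v_{j+1}\approx_{\kappa_j}L_j\pi_jv_j$ for $0\le j<n$.
\end{itemize}
\end{lem}

\begin{proof}
If $|\xi-x_j|\le7\eta\rho^j$, then
$l(x_j)|\xi-x_j|_j\le28\delta(\tau^2\rho)^j\le28\delta\tau^{-2j}$. So
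\eqref{eq:nonlin}, integrated along a segment in the case of chords, gives
\[
|v_{j+1}-L_jv_j|_{j+1}\le28\delta\tau^{-2j}|v_j|_j\qquad(j<n).
\]
We claim that for $j\le n$,
\begin{equation}\label{eq:cone}
|v_j-\pi_jv_j|_j\le\tau^{-2j}|\pi_jv_j|_j,
\qquad\text{and hence}\qquad|v_j|_j=|\pi_jv_j|_j .
\end{equation}
For $j=0$ this is Lemma \ref{lem:position}(a). If it holds for some $j<n$, then
\eqref{eq:hyp} and \eqref{eq:small} give
\begin{align}
|v_{j+1}-L_j\pi_jv_j|_{j+1}
 &\le(e^{\la^-}+28\delta)\tau^{-2j}|v_j|_j\le\theta\tau^{-2j}|v_j|_j,
 \label{eq:error}\\
|\pi_{j+1}v_{j+1}|_{j+1}
 &\ge(e^{\la^+}-28\delta)|v_j|_j\ge\rho|v_j|_j .\label{eq:growth}
\end{align}
The left side of \eqref{eq:error} is at least
$|v_{j+1}-\pi_{j+1}v_{j+1}|_{j+1}$, because $L_j\pi_jv_j\in E_{j+1}$. As
$\theta/\rho=\tau^{-3}$, this proves \eqref{eq:cone} for $j+1$.

Now return to the original norm, using $\frac12|v|\le|v|_j\le l_0\tau^j|v|$.
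Iterating \eqref{eq:growth} gives (a), and \eqref{eq:cone} gives (b). Both
vectors in (c) have $|\cdot|_{j+1}$-norm at least $\rho|v_j|_j$, so (c) follows
from \eqref{eq:error}.
\end{proof}

\subsection{Continuity of the holonomy, and distortion}

\begin{lem}\label{lem:hol}
For $x\in\bar U$, the set $W_x\cap\Sigma^i$ is a single point $\psi_i(x)$. The
sets $\check\Sigma^i$ are compact, and the \emph{holonomy map}
$p:\psi_1(x)\mapsto\psi_2(x)$ is a well defined homeomorphism from
$\check\Sigma^1$ to $\check\Sigma^2$.
\end{lem}

\begin{proof}
Consider the following closed condition on $(x,y)\in\bar U\times\Sigma^i$:
\begin{equation}\label{eq:closed}
|f^jy-f^jx|\le3\eta\theta^j\qquad\text{for all }j\ge0 .
\end{equation}
Two solutions $y,y'$ for the same $x$ lie in every $D^i_n(x)$. Lemma
\ref{lem:cone}(a) gives $|y-y'|\le12l_0\eta\tau^{-2n}$ for all $n$, so $y=y'$.
By Lemma \ref{lem:position}(b), then, $\psi_i$ is well defined and
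\eqref{eq:closed} describes its graph. A map between compact metric spaces with
closed graph is continuous.

If $\psi_1(x)=\psi_1(x')$, then $(x,\psi_2(x'))$ satisfies \eqref{eq:closed}, by
Lemma \ref{lem:position}(b) and the triangle inequality. Hence
$\psi_2(x)=\psi_2(x')$. The converse holds by symmetry. So the compact set
$(\psi_1,\psi_2)(\bar U)$ is the graph of a bijection
$\check\Sigma^1\to\check\Sigma^2$, which is therefore a homeomorphism.
\end{proof}

Let $J^i_n(y)=\det(df^n_y|T_y\Sigma^i)$, a positive continuous function on
$\Sigma^i$. For $y\in\check\Sigma^1$, let $\Delta_n(y)=J^1_n(y)/J^2_n(p(y))$.

\begin{lem}\label{lem:jac}\
\begin{itemize}
\item[(a)] $\Delta_n$ converges uniformly on $\check\Sigma^1$ to a positive
continuous function $\Delta$, and $|\log\Delta|\le8kl_0\tau/(\tau-1)$.
\item[(b)] There is a nondecreasing function $\beta$, independent of $x$ and $n$,
with $\beta(t)\to0$ as $t\to0$ and
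\[
|\log J^i_n(y)-\log J^i_n(y')|\le\beta(|y-y'|)\qquad\text{for }y,y'\in D^i_n(x).
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $\log J^i_n=\sum_{j<n}g^i_j$, where $g^i_j=\log(J^i_{j+1}/J^i_j)$ is
continuous on $\Sigma^i$. Thus $g^i_j(y)=\log\det(df_{f^jy}|V_j)$ with
$V_j=df^j_y(T_y\Sigma^i)$. Let $y\in D^i_n$ and $j<n$. By \eqref{eq:det} and
Lemma \ref{lem:cone}(b), $\pi_j$ maps $V_j$ isomorphically onto $E_j$, with
$|\log\det(\pi_j|V_j)|\le k\kappa_j$. By \eqref{eq:det} and Lemma
\ref{lem:cone}(c), $g^i_j(y)$ is within $k\kappa_j$ of $\log\det(L_j\pi_j|V_j)$.
Therefore
\begin{equation}\label{eq:g}
|g^i_j(y)-\log\det(L_j|E_j)|\le2k\kappa_j .
\end{equation}
Since $\psi_i(x)\in D^i_n$ for all $n$, we get $|g^1_j-g^2_j\circ p|\le4k\kappa_j$
on $\check\Sigma^1$ for all $j$. Summing proves (a).

For (b), let $\beta_j$ be a common modulus of continuity of $g^1_j$ and $g^2_j$.
By \eqref{eq:g} we may take $\beta(t)=\sum_j\min\{\beta_j(t),4k\kappa_j\}$, which
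tends to $0$ with $t$ by dominated convergence.
\end{proof}

\section{Absolute continuity and the Jacobian}

\subsection{Main Theorem: statement and plan of proof}

\begin{mainthm}
Assume {\rm(H1)--(H3)}, and let the stack $\Sc$ and the $C^1$ transversals
$\Sigma^1,\Sigma^2$ be as in Sect.~\ref{sec:stack}. Then for every Borel set
$A\subset\check\Sigma^1$,
\begin{equation}\label{eq:main}
\nu_2(p(A))=\int_A\Delta\,d\nu_1,\qquad\text{where}\quad
\Delta(y)=\lim_{n\to\infty}
\frac{\det(df^n_y|T_y\Sigma^1)}{\det(df^n_{p(y)}|T_{p(y)}\Sigma^2)} .
\end{equation}
In particular $p$ and $p^{-1}$ are absolutely continuous, and
\begin{equation}\label{eq:bound}
C^{-1}\nu_1(A)\le\nu_2(p(A))\le C\,\nu_1(A)\qquad\text{with}\quad
C=\exp\frac{8kl_0\tau}{\tau-1}.
\end{equation}
\end{mainthm}

The bound \eqref{eq:bound} is Theorem A of \cite{BY}, and the formula
\eqref{eq:main} is Theorem B there. By Lemma \ref{lem:jac}(a), it is enough to
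prove \eqref{eq:main}.

The neighbors of $y\in\Bc$ mentioned in the Introduction form the dynamical ball
\[
Q_n(y)=\big\{z\in\Bc:\ |f^nz-f^ny|\le r^n,\ \text{ and }\
|f^jz-f^jy|\le3\eta\rho^j\ \text{ for }0\le j\le n\big\}.
\]
The first condition determines its volume on a transversal. The second excludes
orbits that go away and come back. The definition refers to no chart, and it is
symmetric: $z\in Q_n(y)$ if and only if $y\in Q_n(z)$. We prove the following
comparison in Sect.~\ref{sec:vol}, and integrate it in Sect.~\ref{sec:end}.

\begin{prop}\label{prop:vol}
Given $t>0$, there is $n$ such that for all $y\in\check\Sigma^1$ we have
$\nu_2(Q_n(y))>0$, and every $z\in\Sigma^2\cap Q_n(y)$ satisfies
\[
|z-p(y)|\le t\qquad\text{and}\qquad
\Delta(y)\,\nu_1(Q_n(z))\le(1+t)\,\nu_2(Q_n(y)).
\]
\end{prop}

\subsection{Volumes of dynamical balls}\label{sec:vol}

\begin{proof}[Proof of Proposition \ref{prop:vol}]
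Fix $x\in\bar U$ and let $y_i=\psi_i(x)$. We prove the assertions at the point
$y_1$. By Lemma \ref{lem:position}(b),
\begin{equation}\label{eq:pair}
|f^jy_1-f^jy_2|\le2\eta\theta^j\qquad(j\ge0).
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in
$x$ and in all points and sets involved. Take $n$ so large that
$\kappa_n\le\frac12$, $2\eta\theta^n<r^n$ and $5\kappa_n<s/(2l_0)$. The last
condition implies $5\kappa_n<\eta$. Define $F_i:\Sigma^i\to E_n$ and the sets
$B$, $G_i$ by
\[
F_i(y)=\pi_n(f^ny-f^ny_i),\qquad B=\{u\in E_n:|u|\le3r^n\},\qquad
G_i=D^i_n\cap F_i^{-1}B .
\]

\medskip\noindent
{\it Step 1: $F_i$ maps $G_i$ bijectively onto $B$, with almost constant
Jacobian.} By Lemma \ref{lem:cone}(a),(b), $F_i$ is injective on $D^i_n$ and its
derivative there is invertible. Let $y\in G_i$. Part (b) of that lemma gives
$|f^ny-f^ny_i|\le5r^n$. Since $\tau r/\rho=\tau^{-1}$, part (a) then gives
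\begin{equation}\label{eq:deep}
|f^jy-f^jy_i|\le5\kappa_n\rho^j\le\eta\rho^j\qquad(0\le j\le n).
\end{equation}
So the inequalities defining $D^i_n$ are strict at $y$. Also
$|P(y-x_*)|\le s+10l_0\kappa_n<2s$, so $y$ is not on the boundary of $\Sigma^i$.
By the inverse function theorem, $F_i(G_i)$ is open in $B$. It is also compact
and contains $0$. As $B$ is connected, $F_i(G_i)=B$.

The Jacobian of $F_i$ at $y\in G_i$ is
$\det(\pi_n|df^n_yT_y\Sigma^i)\,J^i_n(y)$. The first factor is $1+o(1)$, by
\eqref{eq:det} and Lemma \ref{lem:cone}(b). The second is $(1+o(1))J^i_n(y_i)$,
by Lemma \ref{lem:jac}(b) and \eqref{eq:deep} with $j=0$. Changing variables,
\begin{equation}\label{eq:cov}
\nu_i(G_i\cap F_i^{-1}S)=(1+o(1))\,\frac{m_{E_n}(S)}{J^i_n(y_i)}
\qquad\text{for Borel sets }S\subset B .
\end{equation}

\medskip\noindent
{\it Step 2: a lower bound for the neighbors of $y_1$.} Suppose $z\in G_2$ and
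\[
|F_2(z)|\le\frac{r^n-2\eta\theta^n}{1+\kappa_n}=(1-o(1))\,r^n .
\]
Then $|f^nz-f^ny_2|\le r^n-2\eta\theta^n$ by Lemma \ref{lem:cone}(b). Together
with \eqref{eq:pair} and \eqref{eq:deep}, this shows that $z\in Q_n(y_1)$. By
\eqref{eq:cov},
\begin{equation}\label{eq:lower}
\nu_2(Q_n(y_1))\ge(1-o(1))\,\frac{\omega_kr^{nk}}{J^2_n(y_2)} .
\end{equation}

\medskip\noindent
{\it Step 3: an upper bound for the neighbors of a neighbor.} Fix
$z\in\Sigma^2\cap Q_n(y_1)$, and let $y$ be any point of $\Sigma^1\cap Q_n(z)$,
a set that contains $y_1$. By the triangle inequality, $|f^jz-x_j|\le4\eta\rho^j$
and $|f^jy-x_j|\le7\eta\rho^j$ for $j\le n$. So $z\in D^2_n$ and $y\in D^1_n$.
By \eqref{eq:pair}, the vectors $v=f^ny-f^ny_1$ and $v'=f^nz-f^ny_2$ satisfy
\[
|v|,\,|v'|\le2r^n,\qquad|v-v'|\le r^n+2\eta\theta^n .
\]
By Lemma \ref{lem:cone}(b), $F_1(y)$ and $F_2(z)$ are within
$2\kappa_nr^n\le r^n$ of $v$ and $v'$ respectively. Hence $y\in G_1$, $z\in G_2$,
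and $F_1(y)$ lies in the ball of radius
$(1+4\kappa_n)r^n+2\eta\theta^n=(1+o(1))r^n$ about $F_2(z)$. By \eqref{eq:cov},
\begin{equation}\label{eq:upper}
\nu_1(Q_n(z))\le(1+o(1))\,\frac{\omega_kr^{nk}}{J^1_n(y_1)} .
\end{equation}

Since $z\in G_2$, \eqref{eq:deep} gives $|z-p(y_1)|\le5\kappa_n=o(1)$. The other
assertions follow for large $n$ from \eqref{eq:lower} and \eqref{eq:upper},
because $J^1_n(y_1)/J^2_n(y_2)=(1+o(1))\Delta(y_1)$ by Lemma \ref{lem:jac}(a).
\end{proof}

\subsection{Completing the proof: double counting}\label{sec:end}

\begin{proof}[Proof of the Main Theorem]
Let $A\subset\check\Sigma^1$ be compact. Let $t>0$, and take $n$ from Proposition
\ref{prop:vol}. The relation $z\in Q_n(y)$ is closed and symmetric, so Fubini's
theorem gives
\[
\int_A\Delta\,d\nu_1
=\int_A\int_{Q_n(y)}\frac{\Delta(y)}{\nu_2(Q_n(y))}\,d\nu_2(z)\,d\nu_1(y)
=\int_{\Sigma^2}\bigg[\int_{A\cap Q_n(z)}
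\frac{\Delta(y)}{\nu_2(Q_n(y))}\,d\nu_1(y)\bigg]d\nu_2(z).
\]
Suppose the bracket is nonzero at $z$, so that $\nu_1(A\cap Q_n(z))>0$. By
Proposition \ref{prop:vol}, $z$ lies within $t$ of $p(A)$, and the integrand is
at most $(1+t)/\nu_1(Q_n(z))$. The bracket is then at most $1+t$. Hence
\[
\int_A\Delta\,d\nu_1\le(1+t)\,\nu_2\{z:\operatorname{dist}(z,p(A))\le t\}.
\]
Since $p(A)$ is compact, letting $t\to0$ gives
$\int_A\Delta\,d\nu_1\le\nu_2(p(A))$. By inner regularity, this holds for all
Borel sets $A\subset\check\Sigma^1$.

In other words, the measure $\nu(A):=\nu_2(p(A))$ on $\check\Sigma^1$ satisfies
$\Delta\,\nu_1\le\nu$. Exchanging the two transversals replaces $p$ by $p^{-1}$
and $\Delta$ by $1/(\Delta\circ p^{-1})$, so the same inequality gives
$\Delta^{-1}\nu\le\nu_1$. Thus $\nu=\Delta\,\nu_1$, which is \eqref{eq:main}.
\end{proof}

\begin{rmk}
Three parts of the argument in \cite{BY} have become unnecessary.
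\begin{itemize}
\item[(i)] The cover of bounded multiplicity, and the separate derivative
computation with its partition and boundary estimates
\cite[Sects.~4.3 and 5]{BY}, are replaced by Sect.~\ref{sec:end}.
\item[(ii)] The graph transforms with $C^{1+\Lip}$ bounds \cite[Sect.~3.2]{BY},
and the distortion estimate and Lipschitz regularity of determinants taken from
\cite{BYe}, are replaced by Lemmas \ref{lem:cone} and \ref{lem:jac}. In
\eqref{eq:g}, each Jacobian is compared with the one along the reference orbit,
and the errors are summable. This is why $C^1$ transversals suffice, and why $C$
does not depend on their curvature.
\item[(iii)] The continuity of $E^-$ on uniformity sets, of backward graph
transforms and of the leaves \cite[Sect.~3.3]{BY} is replaced by the closed
condition \eqref{eq:closed}.
\end{itemize}
\end{rmk}

\end{document}
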